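\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{Global Random-field Solutions to Linear Hyperbolic Stochastic Partial Differential Equations: a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\e}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\Rd}{{\mathbb{R}^d}}
\newcommand*{\caE}{\mathcal{E}}
\newcommand*{\caF}{\mathcal{F}}
\newcommand*{\caW}{\mathcal{W}}
\newcommand*{\jp}[1]{\langle #1\rangle}
\newcommand*{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand*{\TT}{\textup{\textbf{(T)}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
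\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\maketitle

\begin{abstract}
Ascanelli and S\"u\ss\ proved that a linear, second-order, strictly hyperbolic stochastic partial differential equation with variable coefficients has a random-field solution on a short time interval if the noise satisfies Dalang's condition. We determine when the restriction on time can be removed. In every dimension $d\geq2$, all these equations are solvable on the whole time interval if and only if the spatial derivative of order $(d-3)/2$ of the noise has traces of bounded variance on bounded families of smooth hypersurfaces. For isotropic noise this is Dalang's condition. In general it is strictly stronger. We identify it, up to an arbitrarily small power, with a bound on the spectral measure of tubes, and we show that this loss cannot be dropped.
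\end{abstract}

{\bf 2020 Mathematics Subject Classification:} Primary: 60H15, 35L10; Secondary: 35S30, 42B20

\bigskip

{\bf Keywords:} stochastic wave equation, random-field solutions, variable coefficients, global existence, caustics, spectral measure

\section{Introduction}
Consider on $[0,T]\times\Rd$, $d\geq2$, the linear stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:spde}
Lu=\gamma+\sigma\dot F,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1.
\end{equation}
Here $\gamma$ and $\sigma$ are functions of $(t,x)$, the Gaussian noise $\dot F$ is white in time and homogeneous in space with spectral measure $\mu$, and
\[
L=\partial_t^2-\sum_{j,k=1}^da_{j,k}(t,x)\partial_{x_j}\partial_{x_k}-\sum_{j=1}^db_j(t,x)\partial_{x_j}-c(t,x).
\]
We call $L$ \emph{admissible} if its coefficients are real, $a_{j,k}\in C^1([0,T];C_b^\infty)$, $b_j,c\in C([0,T];C_b^\infty)$, and $\sum a_{j,k}\xi_j\xi_k\geq c_0|\xi|^2$ for some $c_0>0$. Let $\Lambda$ be the fundamental solution of $L$ and $M$ the martingale measure of the noise. Equation \eqref{eq:spde} has a \emph{random-field solution} if each term in
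\begin{align}\label{eq:mild}
u(t,x)=I_0(t,x)&+\int_0^t\int_\Rd\Lambda(t,s,x,y)\gamma(s,y)\,dy\,ds\notag\\
&+\int_0^t\int_\Rd\Lambda(t,s,x,y)\sigma(s,y)M(ds,dy)
\end{align}
is defined at every point $(t,x)$. The function $I_0$ solves $LI_0=0$ with data $u_0,u_1$.

For the wave operator and $\sigma=1$, such a solution exists if and only if
\begin{equation}\label{eq:dalang}
\int_\Rd\frac{\mu(d\xi)}{1+|\xi|^2}<\infty,
\end{equation}
and then it exists for all times \cite{D,CD}. This is Dalang's condition. Ascanelli and S\"u\ss\ \cite{AS} extended its sufficiency to all admissible operators, for $\sigma$ and $\gamma$ whose spatial Fourier transforms are finite measures. Their solution is defined up to a small time $\bar T\leq T$, within which the eikonal equations can be solved. The later results for polynomially bounded coefficients and weakly hyperbolic operators \cite{ACS1,AAC} have the same restriction. Function-valued solutions were constructed in \cite{P,ACS2}, but they need not be defined at a given point $x$. For a noise concentrated on a hyperplane, the two notions of solution are known to require different conditions \cite{DL}.

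We determine exactly for which noises one can take $\bar T=T$. Our main result, Theorem \ref{thm:main}, states that \eqref{eq:spde} has a random-field solution on $[0,T]$ for every admissible $L$ if and only if
\begin{equation}\label{eq:introT}
\int_\Rd(1+|\xi|^2)^{(d-3)/2}|\widehat\rho(\xi)|^2\mu(d\xi)
\end{equation}
is bounded whenever $\rho$ runs through a bounded family of smooth densities on hypersurfaces. There is no assumption on the caustics of $L$. The hypotheses on $L,u_0,u_1$ are those of \cite{AS}, and for $d\leq3$ so are those on $\sigma,\gamma$. For $d\geq4$ we need $(d-3)/2$ more derivatives of $\sigma,\gamma$, and our estimate fails with any smaller number.

For isotropic noise the criterion reduces to \eqref{eq:dalang}. For anisotropic noise it is stronger, because a wave front can become flat and then responds to all the frequencies in one tube. For example, a noise with the covariance of a fractional Brownian sheet never satisfies it when $d\geq3$. Hence the theorem of \cite{AS} is false with $\bar T=T$. Note that the criterion concerns all admissible operators at once. A particular operator, such as the wave operator, may need less.

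In Section \ref{sec:noise} we recall the stochastic integral, state the criterion, and show that it is stable under translations of the frequency.

Section \ref{sec:spde} treats the equation. In Sections \ref{sec:micro} and \ref{sec:fund} we write $\Lambda$, for all times, as a superposition of distributions that the free half-wave group transforms into distributions conormal to smooth graphs. This group preserves the modulus of the Fourier transform, which is all that enters the variance of $u$. The main theorem is proved in Section \ref{sec:main}. For the necessity we use the wave equation in curvilinear coordinates.

The last two subsections make the criterion explicit. Section \ref{sec:iso} deals with isotropic noise. In Section \ref{sec:aniso} we consider the largest mass $\Theta(\lambda)$ that $\mu$ gives to a radial tube of radius one in the shell $\lambda\leq|\xi|<2\lambda$. The bound $\Theta(\lambda)=O(\lambda^{3-d})$ is necessary and $\Theta(\lambda)=O(\lambda^{3-d-\varepsilon})$ is sufficient. One cannot take $\varepsilon=0$, and for $d\geq3$ no gain smaller than a power suffices.

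We use the notation $\jp\xi=(1+|\xi|^2)^{1/2}$, $D=-\ii\partial$, $\widehat f(\xi)=\caF f(\xi)=\int\e^{-\ii y\cdot\xi}f(y)dy$, and
\[
n=d-1,\qquad \beta=\frac{d-3}2,\qquad m=\max\{0,\beta\}.
\]
Points of $\Rd$ are split as $\xi=(\xi',\xi_d)$ with $\xi'\in\R^n$. A subset of $C_0^\infty$ is \emph{bounded} if its elements are supported in a common ball and each derivative is uniformly bounded. The letters $C$ and $c$ stand for positive constants which need not be the same at each occurrence.

\section{Stochastic integration and traces of the noise on hypersurfaces}\label{sec:noise}
As in \cite{D,AS}, $F$ is a centered Gaussian process indexed by test functions, with
\[
\E[F(\varphi)^2]=\int_0^\infty\!\!\int_\Rd\big(\varphi(t)\star\tilde\varphi(t)\big)d\Gamma\,dt=\int_0^\infty\!\!\int_\Rd|\caF\varphi(t)|^2d\mu\,dt,
\]
where $\tilde\varphi(t,y)=\overline{\varphi(t,-y)}$. By a \emph{spectral measure} we always mean a nonnegative tempered measure $\mu$ for which $\Gamma=\widehat\mu$ is also a nonnegative measure. For a distribution $f$ with continuous Fourier transform we set
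\[
\|f\|_\mu^2=\int_\Rd|\widehat f|^2d\mu,\qquad \tn f_\mu^2=\sup_{\eta\in\Rd}\jp\eta^{-2m}\int_\Rd|\widehat f(\xi+\eta)|^2\mu(d\xi).
\]
The positivity of $\Gamma$ is used through the following standard fact.

\begin{lemma}\label{lem:pos}
If $\nu_1,\nu_2$ are measures with finite moments of all orders and $|\nu_1|\leq\nu_2$, then $\|\nu_1\|_\mu\leq\|\nu_2\|_\mu$.
\end{lemma}
\begin{proof}
Let $g_\varepsilon$ be the heat kernel. The Schwartz functions $f_j=\nu_j\star g_\varepsilon$ satisfy $|f_1|\leq f_2$ and $\|f_j\|_\mu^2=\int f_j\star\tilde f_j\,d\Gamma$. Hence $\|f_1\|_\mu\leq\|f_2\|_\mu$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

For $\kappa>0$, $\jp\xi^{-\kappa}$ is the Fourier transform of a positive integrable kernel with exponential decay. Therefore
\begin{equation}\label{eq:sup}
\sup_{\eta\in\Rd}\int_\Rd\jp{\xi+\eta}^{-2\kappa}\mu(d\xi)=\int_\Rd\jp\xi^{-2\kappa}\mu(d\xi).
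\end{equation}
This identity is known, see for instance \cite{BS}. For $\kappa=1$ it shows that the hypothesis on $\mu$ in \cite{AS} is \eqref{eq:dalang}. For large $\kappa$ both sides are finite, so $\tn\cdot_\mu$ is bounded on bounded subsets of $C_0^\infty$.

Let $\caW_m$ be the space of functions $\sigma(y)=\int\e^{\ii y\cdot\eta}\nu(d\eta)$, where $\nu$ is a complex measure with
\[
\|\sigma\|_{\caW_m}=\int_\Rd\jp\eta^m|\nu|(d\eta)<\infty.
\]
The class used in \cite{AS} is $\caW_0$. If $\widehat f$ is continuous and $O(\jp\xi^m)$, we define $\sigma f$ by $\widehat{\sigma f}=\widehat f\star\nu$, and we put $\langle f,\sigma\rangle=\widehat{\sigma f}(0)$. Then $\supp\sigma f\subset\supp f$. By the inequalities of Minkowski and Peetre,
\begin{equation}\label{eq:mult}
\|\sigma f\|_\mu\leq\tn{\sigma f}_\mu\leq C\|\sigma\|_{\caW_m}\tn f_\mu.
\end{equation}

Now let $L$ be admissible. By the classical energy estimates, its Cauchy problem is well posed on $[0,T]$ in all Sobolev spaces $H^r$ and has finite speed of propagation. Let $S(t,s)f=v(t)$, where $Lv=0$, $v(s)=0$ and $\partial_tv(s)=f$. The fundamental solution is
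\[
\Lambda(t,s,x)=S(t,s)^*\delta_x.
\]
It is supported in a ball of fixed radius around $x$. We shall see in Proposition \ref{prop:key} that its Fourier transform is always $O(\jp\xi^m)$, so it can be multiplied by elements of $\caW_m$.

A deterministic process is integrable with respect to $M$ if and only if it belongs to $L^2([0,T];\mathcal H)$, where $\mathcal H$ is the completion of the Schwartz space for $\|\cdot\|_\mu$; see \cite{D} and \cite[Lemma 2.2]{SS}. By mollification, $\mathcal H$ contains every compactly supported distribution of finite norm. Thus the stochastic integral in \eqref{eq:mild} exists if and only if
\begin{equation}\label{eq:var}
V_\sigma(t,x):=\int_0^t\|\sigma(s)\Lambda(t,s,x)\|_\mu^2\,ds<\infty,
\end{equation}
and then $V_\sigma(t,x)$ is its variance.

\begin{definition}[Surface densities]
A \emph{surface density} is a measure $\rho=\rho_{\phi,a}$ on $\Rd$ which, after a permutation of the coordinates, is given by
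\[
\int f\,d\rho=\int_{\R^n}f(z,\phi(z))a(z)dz,\qquad \phi,a\in C_0^\infty(\R^n),\quad\phi\text{ real}.
\]
A family of surface densities is \emph{bounded} if $\phi$ and $a$ stay in a bounded subset of $C_0^\infty(\R^n)$. The \emph{energy} $\caE(\rho)$ is the quantity \eqref{eq:introT}, that is, $\caE(\rho)=\|\jp D^\beta\rho\|_\mu^2$.
\end{definition}

The energy is the variance, per unit time, of $\jp D^\beta\dot F$ tested against $\rho$. Our criterion is the following.

\begin{assumption}
\TT\ The energy $\caE$ is bounded on every bounded family of surface densities.
\end{assumption}

We leave the permutation of coordinates out of the notation. For a bounded family, integration by parts in $z$ gives a $c>0$ such that
\begin{equation}\label{eq:nonstat}
|\widehat\rho(\xi)|\leq C_l\jp\xi^{-l}\quad\text{for all }l,\text{ if }|\xi_d|\leq c|\xi|.
\end{equation}
Multiplication by $\sigma$ translates frequencies, so we need the next result.

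\begin{proposition}\label{prop:shift}
Assume \TT. For every bounded family of surface densities there is a constant $C$ such that
\begin{equation}\label{eq:shift}
\int_\Rd\jp{\xi+\eta}^{d-3}|\widehat\rho(\xi+\eta)|^2\mu(d\xi)\leq C\jp\eta^{2m},\qquad\eta\in\Rd.
\end{equation}
\end{proposition}
\begin{proof}
Choose one $a^+\in C_0^\infty$ which dominates all the $|a|$, and put $\rho^+=\rho_{\phi,a^+}$. If $d\leq3$, then $|\e^{-\ii y\cdot\eta}\jp D^\beta\rho|\leq\jp D^\beta\rho^+$. By Lemma \ref{lem:pos}, the integral in \eqref{eq:shift} is at most $\caE(\rho^+)\leq C$.

Let $d\geq4$. The same lemma gives
\begin{equation}\label{eq:low}
\int_\Rd|\widehat\rho(\xi+\eta)|^2\mu(d\xi)\leq\caE(\rho^+)\leq C.
\end{equation}
At high frequencies we produce the translation by a small periodic perturbation of the surface, which acts as a diffraction grating. Fix a real $\chi\in C_0^\infty(\R^n)$ equal to $1$ on the supports of all the $a$. There is an integer $l\geq1$ such that $\caE(\rho_{\phi+f,a})\leq l$ for all $(\phi,a)$ in the family and all real smooth $f$ with $\supp f\subset\supp\chi$ and $\|f\|_{C^l}\leq1/l$. Otherwise, one counterexample for each $l$ would give a bounded family that violates \TT.

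Let $G$ be a real, smooth, $2\pi$-periodic function and let $k$ be an integer with $1\leq k\leq2\jp\eta$. Set $\psi(z)=\eta\cdot(z,\phi(z))$ and
\[
f_\theta=\varepsilon\chi\,G(\psi/k-\theta),\qquad c_k(r)=\frac1{2\pi}\int_0^{2\pi}\e^{\ii kv-\ii rG(v)}dv.
\]
Fubini's theorem and the substitution $v=\psi(z)/k-\theta$ give
\[
\frac1{2\pi}\int_0^{2\pi}\e^{-\ii k\theta}\,\widehat\rho_{\phi+f_\theta,a}(\xi)\,d\theta=c_k(\varepsilon\xi_d)\,\widehat\rho(\xi+\eta).
\]
Moreover $\|f_\theta\|_{C^l}\leq C|\varepsilon|(\jp\eta/k)^l$. Put $\tilde\mu(d\xi)=\jp\xi^{d-3}|\widehat\rho(\xi+\eta)|^2\mu(d\xi)$. By Minkowski's inequality there is a $\delta\in(0,1]$, independent of $\rho,\eta,k$, such that
\begin{equation}\label{eq:grating}
\int_\Rd|c_k(\varepsilon\xi_d)|^2\tilde\mu(d\xi)\leq C\qquad\text{for }|\varepsilon|\leq\delta(k/\jp\eta)^l.
\end{equation}
We use two profiles $G$, with a common $\delta$. Let $\lambda_j=2^{j+2}\jp\eta/\delta$.

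First let $G(v)=v$ on $[0,2\pi-1/10]$. Then $|c_k(r)|\geq1/2$ for $|r-k|\leq1/10$. For $0\leq j\leq l\log_2\jp\eta$ take $k=\lceil2^{-j/l}\jp\eta\rceil$. Since $2k/\lambda_j\leq\delta2^{-j}\leq\delta(k/\jp\eta)^l$, we may average \eqref{eq:grating} over $|\varepsilon|\leq2k/\lambda_j$. If $\lambda_j\leq|\xi_d|\leq2\lambda_j$, a proportion at least $1/(40k)$ of these $\varepsilon$ satisfies $|\varepsilon\xi_d-k|\leq1/10$. So $\tilde\mu\{\lambda_j\leq|\xi_d|\leq2\lambda_j\}\leq Ck\leq C2^{-j/l}\jp\eta$. Summing over $j$,
\[
\tilde\mu\{\lambda_0\leq|\xi_d|\leq\lambda_0\jp\eta^l\}\leq C\jp\eta.
\]

Next let $G$ agree on $[0,2\pi]$ with the indicator function of $[\pi,2\pi]$ outside a set of length $1/10$, and take $k=1$. Then $|c_1(r)|\geq(|1-\e^{-\ii r}|-1/10)/\pi\geq1/3$ whenever $\cos r\leq0$. Average \eqref{eq:grating} over $|\varepsilon|\leq\delta\jp\eta^{-l}$. If $|\xi_d|\geq\lambda_0\jp\eta^l$, then $\varepsilon\xi_d$ runs through an interval $[-X,X]$ with $X\geq4$, and the cosine is nonpositive on at least a third of it. Hence $\tilde\mu\{|\xi_d|\geq\lambda_0\jp\eta^l\}\leq C$.

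On $\{|\xi_d|\geq\lambda_0\}$ we have $\jp{\xi+\eta}\leq2\jp\xi$, so this set contributes at most $C\jp\eta\leq C\jp\eta^{d-3}$ to \eqref{eq:shift}. By \eqref{eq:low}, a ball $|\xi|\leq C_0\jp\eta$ contributes $O(\jp\eta^{d-3})$. If $C_0$ is large, then \eqref{eq:nonstat} applies to $\xi+\eta$ for all the remaining $\xi$, and their contribution is $O(1)$ by \eqref{eq:sup}.
\end{proof}

\section{Application to hyperbolic SPDEs on the whole time interval}\label{sec:spde}

\subsection{Tools from microlocal analysis}\label{sec:micro}
Let $S^k$ be the class of symbols with $|\partial_\xi^\alpha\partial_y^{\alpha'}q(y,\xi)|\leq C_{\alpha,\alpha'}\jp\xi^{k-|\alpha|}$ on $\R^{2d}$. Let $\Psi^k$ consist of the operators $q(y,D)+R$, where $q\in S^k$ and $R:H^{-r}\to H^r$ is bounded for all $r$. A subset of $\Psi^k$ is bounded if each of these constants and operator norms is bounded on it. The rules for products, adjoints, commutators and asymptotic sums \cite[Section 18.1]{H} hold uniformly on bounded sets. We also use the Besov space $B=B_{2,\infty}^{1-d/2}$, with
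\[
\|f\|_B^2=\sup_{\lambda\geq1}\lambda^{2-d}\int_{\lambda\leq\jp\xi\leq2\lambda}|\widehat f(\xi)|^2d\xi.
\]
It contains $q(D)\delta_0$ for every $q(\xi)\in S^{-1}$. By real interpolation, an operator which is bounded on all $H^r$ is bounded on $B$.

Fix $T'>0$ and a bounded set $\mathscr H\subset S^1$ of real symbols, homogeneous of degree one for $|\xi|\geq1$. Let $h(t)\in\mathscr H$ be piecewise continuous in $t$, and let $H(t)=\frac12(h(t,y,D)+h(t,y,D)^*)$. A \emph{propagator} is the unitary solution operator $U=U(t_1,t_0)$ of $\partial_t+\ii H(t)$, where $|t_1-t_0|\leq T'$. We denote by $\varkappa=\varkappa(t_1,t_0)$ the Hamiltonian flow of $h$. We need Egorov's theorem \cite[Chapter VIII]{Ta} in the following form.

\begin{lemma}\label{lem:egorov}
Propagators are uniformly bounded on each $H^r$. If $q$ stays in a bounded subset of $S^k$, then so does $q\circ\varkappa$, and $U^{-1}q(y,D)U-(q\circ\varkappa)(y,D)$ stays in a bounded subset of $\Psi^{k-1}$. The bounds do not depend on the number of jumps of $h$.
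\end{lemma}
\begin{proof}
We recall the usual proof, to see that $h$ is never differentiated in $t$. The bound on $H^r$ is the energy estimate. The bounds on $q\circ\varkappa$ follow from Gronwall's inequality for the derivatives of Hamilton's equations. The operator $Q(t)=U(t,t_1)q(y,D)U(t_1,t)$ solves $Q'+\ii[H,Q]=0$. The operator with symbol $q_0(t)=q\circ\varkappa(t_1,t)$ solves this equation up to an error of order $k-1$. Successive errors are removed by symbols $q_j(t)\in S^{k-j}$ with $q_j(t_1)=0$, obtained by integrating the errors along the flow. By Duhamel's formula, $Q(t_0)-\sum_{j<l}q_j(t_0,y,D)$ maps $H^{r+k-l}$ to $H^r$, with uniform bounds. It remains to take the asymptotic sum of the $q_j(t_0)$.
\end{proof}

Fix a real $\varrho\in C^\infty(\Rd)$ with $\varrho(\xi)=|\xi|$ for $|\xi|\geq1$. The next proposition combines two classical ideas. A singular wave front has locally a smooth parallel front (see \cite{Ce}), and conormal distributions are characterized by their regularity under tangent vector fields \cite[Section 18.2]{H}. We give a full proof because the dependence on $k$ matters.

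\begin{proposition}\label{prop:structure}
Let $f=UQ_1\cdots Q_k\,q(D)\delta_0$ with $k\geq0$. Here $U$ is a propagator, the $Q_j$ stay in a bounded subset of $\Psi^0$, and $q(\xi)$ stays in a bounded subset of $S^{-1}$. Then $f$ is the sum of a bounded number of terms $f'+f''$ such that, after a permutation of the coordinates,
\[
\widehat{f'}(\xi)=\e^{\ii\tau\varrho(\xi)}\int_{\R^n}\e^{-\ii(\xi'\cdot z+\xi_d\phi(z))}A(z,\xi_d)\,dz.
\]
The number $\tau$ is real, the real function $\phi$ stays in a bounded subset of $C_0^\infty$, the function $A(\cdot,r)$ is supported in a fixed ball, and
\begin{equation}\label{eq:amp}
|\partial_z^\alpha A(z,r)|\leq C_\alpha^{k+1}\jp r^\beta,\qquad\|f''\|_{H^l}\leq C_l^{k+1}\qquad\text{for all }\alpha,l.
\end{equation}
\end{proposition}
\begin{proof}
{\it First step: A smooth parallel front.} For large $|\theta|$ the map $\theta\mapsto\varkappa(0,\theta)=(Y(\theta),\Xi(\theta))$ is homogeneous. We may thus regard $Y$ and $N=\Xi/|\Xi|$ as functions on the unit sphere $\Sph^n$. All their derivatives are uniformly bounded. The inverse flow satisfies the same bounds, so $|dY\,v|^2+|dN\,v|^2\geq c|v|^2$ for tangent vectors $v$. A homogeneous Hamiltonian flow preserves the form $\xi\cdot dy$. Hence $N\cdot dY=0$, and by differentiation $\sum_jdN_j\wedge dY_j=0$.

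At a point $\theta_0$, both $dY$ and $dN$ map $T_{\theta_0}\Sph^n$ into $N(\theta_0)^\perp$. Let $\mathsf Y,\mathsf N$ be their $n\times n$ matrices in orthonormal bases. The last identity says that $\mathsf Y^T\mathsf N$ is symmetric. Therefore
\[
(\mathsf Y+\ii\mathsf N)^*(\mathsf Y+\ii\mathsf N)=\mathsf Y^T\mathsf Y+\mathsf N^T\mathsf N\geq c.
\]
The polynomial $\tau\mapsto\det(\mathsf Y+\tau\mathsf N)$ has degree at most $n$, and its modulus at $\tau=\ii$ is bounded below. By Lagrange interpolation, its modulus is bounded below at some $\tau\in\{0,\ldots,n\}$.

Put $Z=Y+\tau N$, and permute the coordinates so that $|N_d(\theta_0)|\geq d^{-1/2}$. The inverse function theorem applies to the first $n$ components of $Z$, with uniform constants. It gives a $\delta>0$, independent of $U$ and $\theta_0$, such that $Z$ maps the cap $|\theta-\theta_0|<2\delta$ diffeomorphically onto an open part of a graph $y_d=\phi(y')$. After a cut-off outside this part, $\phi$ stays in a bounded subset of $C_0^\infty$. Since $N\cdot dZ=0$, the vector $\Xi(\theta)$ is normal to the graph at $Z(\theta)$.

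Cover $\Sph^n$ by finitely many caps of radius $\delta$ and split $q$ by a conic partition of unity. The part of $q$ near the origin gives a term of type $f''$. So we may suppose that $q$ is supported in the closed cone $\mathcal C_0$ over one cap. Let $\mathcal C$ be the open cone over the doubled cap. After enlarging $\mathscr H$ and $T'$, the operator $W=\e^{-\ii\tau\varrho(D)}U$ is a propagator. Its flow maps $(0,\theta)$ to $(Z(\theta),\Xi(\theta))$ for large $|\theta|$. Set
\[
w=\e^{-\ii\tau\varrho(D)}f=WQ_1\cdots Q_k\,q(D)\delta_0.
\]

{\it Second step: Iterated regularity.} Let $X_1,\ldots,X_l$ be differential operators of order at most one, with coefficients in a bounded subset of $C_b^\infty$, whose first-order symbols vanish at $(Z(\theta),\Xi(\theta))$ for $\theta\in\mathcal C$. We claim that
\begin{equation}\label{eq:iter}
\|X_1\cdots X_lw\|_B\leq C_l^{k+1}.
\end{equation}
By Lemma \ref{lem:egorov}, $\tilde X_j=W^{-1}X_jW$ is bounded in $\Psi^1$, and it has a symbol $p_j$ for which $p_j(0,\cdot)$ satisfies the estimates of order zero in $\mathcal C$.

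Let $\mathscr A$ be the class of distributions $b(D)\delta_0+g$, where $b\in S^{-1}$ is supported in $\mathcal C_0$ and $g\in\bigcap_rH^r$. The formula for the adjoint of a pseudo-differential operator gives
\[
\caF\big(p_j(y,D)b(D)\delta_0\big)(\theta)\sim\sum_\alpha\frac{\ii^{|\alpha|}}{\alpha!}\,\partial_\theta^\alpha\big(\partial_y^\alpha p_j(0,\theta)\,b(\theta)\big).
\]
Every term is supported in $\mathcal C_0$ and has order at most $-1$, including the one with $\alpha=0$. Thus $\tilde X_j$ maps $\mathscr A$ into itself, with uniform bounds, and $\mathscr A\subset B$.

Now move the $\tilde X_j$ to the right in $\tilde X_1\cdots\tilde X_lQ_1\cdots Q_kq(D)\delta_0$. This produces $(k+1)^l$ terms $\tilde Q_1\cdots\tilde Q_kg$. In each of them $g$ stays in a bounded subset of $\mathscr A$, and $\tilde Q_i$ is an iterated commutator of $Q_i$ with at most $l$ of the $\tilde X_j$. The $\tilde Q_i$ are bounded in $\Psi^0$, so their norms on $B$ are at most $C_l$. This proves \eqref{eq:iter}.

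{\it Third step: The amplitude.} Fix $\chi\in C_0^\infty(\Rd)$ equal to $1$ near a closed ball that contains all the sets $Z(\Sph^n)$. Apply \eqref{eq:iter} to multiplication by $1-\chi$ and to the vector fields $\tilde\chi\partial_j$, where $\tilde\chi$ vanishes on that ball and equals $1$ near $\supp(1-\chi)$. It follows that $f''=\e^{\ii\tau\varrho(D)}(1-\chi)w$ satisfies \eqref{eq:amp}.

Put $f'=\e^{\ii\tau\varrho(D)}\chi w$ and $g(z,v)=(\chi w)(z,v+\phi(z))$. Let $A(z,r)$ be the Fourier transform of $g$ in $v$. The formula for $\widehat{f'}$ then holds. The vector fields $\partial_j+(\partial_j\phi)\partial_d$, $j\leq n$, and $(y_d-\phi(y'))\partial_d$, cut off outside $\supp\chi$, are allowed in \eqref{eq:iter}. The change of variables is bounded on $B$. Hence the distributions
\[
\partial_z^\alpha g,\qquad\partial_z^\alpha(vg),\qquad\partial_z^\alpha\partial_v(vg)
\]
have norm at most $C_\alpha^{k+1}$ in $B$. For $\lambda\geq1$ and every $l$ we obtain
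\[
\int_{\lambda\leq\jp r\leq2\lambda}\int_{\R^n}\jp\zeta^{2l}\big(|\widehat g(\zeta,r)|^2+\jp r^2|\partial_r\widehat g(\zeta,r)|^2\big)d\zeta\,dr\leq C_l^{k+1}\lambda^{d-2}.
\]
Indeed, the region $|\zeta|\leq\lambda$ meets a bounded number of dyadic shells. In the region $|\zeta|>\lambda$ we have $\jp{(\zeta,r)}\leq C\jp\zeta$, so it contributes at most $C_l^{k+1}$, because $\alpha$ is arbitrary and $B\subset H^{-d}$. Sobolev's inequality in $r$, on intervals of length comparable to $\lambda$, gives $\|A(\cdot,r)\|_{H^l}^2\leq C_l^{k+1}\jp r^{d-3}$. Sobolev's embedding in $z$ yields \eqref{eq:amp}.
\end{proof}

\subsection{The fundamental solution beyond the caustics}\label{sec:fund}
The coefficients have little regularity in time, so the two half-waves cannot in general be decoupled up to a smoothing operator. As in \cite[Chapter 10]{K} and \cite{AS}, we expand the solution in a series of iterated integrals. We do not use phase functions.

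\begin{proposition}\label{prop:key}
If $L$ is admissible and $\mu$ satisfies \TT, then
\[
\sup_{0\leq s\leq t\leq T}\ \sup_{x\in\Rd}\ \tn{\Lambda(t,s,x)}_\mu<\infty.
\]
In particular, taking $\mu=\delta_0$, we have $|\caF\Lambda(t,s,x)(\xi)|\leq C\jp\xi^m$.
\end{proposition}
\begin{proof}
Translations in space change neither $\tn\cdot_\mu$ nor the bounds on the coefficients. So we may take $x=0$.

{\it First step: A first-order system.} Write $L=\partial_t^2-\mathcal A(t)$. Let $p\in C^1([0,T];S^1)$ satisfy $p\geq c\jp\xi$, and $p=(\sum a_{j,k}\xi_j\xi_k)^{1/2}$ for $|\xi|\geq1$. Let $P$ be the symmetric part of $p(t,y,D)$ and let $E$ have symbol $1/p$. If $Lv=0$, set $w_\pm=\partial_tv\mp\ii Pv$ and $w_0=v$. Then
\begin{equation}\label{eq:back}
v=\frac1{2\ii}E(w_--w_+)+(I-EP)w_0,
\end{equation}
and all the operators on the right have order $-1$. Moreover
\[
(\partial_t\pm\ii P)w_\pm=(\mathcal A+P^2\mp\ii P')v,\qquad\partial_tw_0=\tfrac12(w_++w_-).
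\]
The operator $\mathcal A+P^2\mp\ii P'$ has order one. Inserting \eqref{eq:back}, we see that $w=(w_+,w_-,w_0)$ solves
\[
\partial_tw+\ii\,\mathrm{diag}(P,-P,0)w=\mathcal R(t)w,
\]
where the entries of $\mathcal R$ have symbols in $C([0,T];S^0)$. For $v=S(\cdot,s)g$ the initial value is $w(s)=(g,g,0)$.

{\it Second step: The series.} Iterate Duhamel's formula and apply \eqref{eq:back}. Then $S(t,s)$ is a sum over $k\geq0$ of at most $3^{k+1}$ integrals, over $s<s_1<\cdots<s_k<t$, of operators
\[
K\,U(t,s_k)R_kU(s_k,s_{k-1})\cdots R_1U(s_1,s).
\]
Here $K$ is one of the operators in \eqref{eq:back} and $R_j$ is an entry of $\mathcal R(s_j)$. The propagator $U$ belongs to a symbol $h$ which equals $p$, $-p$ or $0$ on each of the $k+1$ subintervals. The series converges in operator norm on every $H^r$. The adjoint of the integrand maps $\delta_0$ to
\[
f=U(s,t)Q_1\cdots Q_kK^*\delta_0,\qquad Q_j=U(t,s_j)R_j^*U(s_j,t).
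\]
By Lemma \ref{lem:egorov} the $Q_j$ are bounded in $\Psi^0$, independently of $k$. Also $K^*\delta_0=q(D)\delta_0$, where $\bar q$ is the symbol of $K$ at $y=0$. So Proposition \ref{prop:structure} applies to $f$.

{\it Third step: The estimate.} For each $C$, the sequence $C^{k+1}/\sqrt{k!}$ is bounded. Expand the amplitude $A$ in a Fourier series in $z$ on a large fixed cube of side $2\pi\ell$. By \eqref{eq:amp},
\[
A(z,r)=\sqrt{k!}\sum_{j\in\Z^n}A_j(r)\e^{\ii j\cdot z/\ell}\chi(z),\qquad|A_j(r)|\leq c_j\jp r^\beta,
\]
where the cut-off function $\chi$ and the rapidly decreasing sequence $(c_j)$ are independent of all parameters, including $k$. The surface densities $\rho_j$ with graph $\phi$ and amplitude $\jp j^dc_j\e^{\ii j\cdot z/\ell}\chi(z)$ therefore belong to one bounded family. For every $l$,
\[
|\widehat{f'}(\xi)|\leq C_l\sqrt{k!}\,\Big(\sum_{j\in\Z^n}\jp j^{-d}\jp\xi^\beta|\widehat\rho_j(\xi)|+\jp\xi^{-l}\Big).
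\]
When $d=2$, we used \eqref{eq:nonstat} to replace $\jp{\xi_d}^\beta$ by $\jp\xi^\beta$. Proposition \ref{prop:shift} and \eqref{eq:sup} now give $\tn{f'}_\mu\leq C\sqrt{k!}$.

Choose $\zeta\in C_0^\infty$ with $\zeta\Lambda(t,s,0)=\Lambda(t,s,0)$ for all $s\leq t$. The functions $\zeta f''/\sqrt{k!}$ are bounded in $C_0^\infty$. Together with \eqref{eq:mult}, this gives $\tn{\zeta f}_\mu\leq C\sqrt{k!}$. The function $\widehat{\zeta f}(\xi)$ is continuous in $(s_1,\ldots,s_k,\xi)$, and the series for $\caF(\zeta\Lambda)$ converges pointwise. By Minkowski's inequality,
\[
\tn{\Lambda(t,s,0)}_\mu\leq C\sum_{k=0}^\infty3^{k+1}\frac{T^k}{k!}\sqrt{k!}<\infty.\qedhere
\]
\end{proof}

\subsection{Global random-field solutions - the case of a general noise}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\geq2$, $T>0$ and $m=\max\{0,(d-3)/2\}$. For a spectral measure $\mu$ the following are equivalent.
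\begin{enumerate}
\item[(a)] $\mu$ satisfies \TT.
\item[(b)] For every admissible $L$, all $u_0\in H^r$ and $u_1\in H^{r-1}$ with $2r>d$, and all $\sigma,\gamma\in L^2([0,T];\caW_m)$, equation \eqref{eq:spde} has a random-field solution on $[0,T]\times\Rd$, and
\begin{equation}\label{eq:moment}
\sup_{t,x}\E[u(t,x)^2]\leq C\Big(\|u_0\|_{H^r}^2+\|u_1\|_{H^{r-1}}^2+\int_0^T\!\big(\|\sigma(s)\|_{\caW_m}^2+\|\gamma(s)\|_{\caW_m}^2\big)ds\Big).
\end{equation}
\item[(c)] For every admissible $L$ with time-independent coefficients, the equation $Lu=\dot F$ with zero initial data has a random-field solution on $[0,T]\times\Rd$.
\end{enumerate}
If $d\geq4$ and $\mu\neq0$, there is an admissible $L$ for which \eqref{eq:moment} fails when $m$ is replaced by any $m'\in[0,m)$.
\end{theorem}

For the necessity we construct an operator with prescribed wave fronts. Let $I=(T^2/4,T^2)$.

\begin{lemma}\label{lem:lens}
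Let $\phi(z,p)$ be a real function on $\R^n\times\R$ with $\phi-p\in C_b^\infty$ and $\partial_p\phi\geq1/2$. Let $\mathcal K\subset\R^n\times I$ be compact. There are a time-independent admissible $L$, a point $x_0$, a smooth function $J>0$ and a constant $C$ with the following property. For real $a\in C_0^\infty$ supported in $\mathcal K$, define $\sigma\in C_0^\infty(\Rd)$ by $\sigma(z,\phi(z,p))=a(z,p)/J(z,p)$, and put
\[
g_\xi(p)=\int_{\R^n}\e^{-\ii(\xi'\cdot z+\xi_d\phi(z,p))}a(z,p)\,dz.
\]
Then $\int_\Rd\|g_\xi\|_{H^\beta(\R)}^2\mu(d\xi)\leq CV_\sigma(T,x_0)$.
\end{lemma}
\begin{proof}
Choose a real $b\in C_0^\infty(\R^n)$ with $b(z)=|z|^2$ near the projection of $\mathcal K$, and $\delta>0$ with $\delta^2|b|\leq T^2/8$. Let $q$ be an increasing diffeomorphism of $\R$ which is affine near $\pm\infty$ and equals the square root on $[T^2/8,T^2]$. Set
\[
\Phi_1(z,p)=(z,\phi(z,p)),\qquad\Phi_2(z,p)=\big(\delta z,q(p-\delta^2b(z))\big),\qquad\Phi=\Phi_2\circ\Phi_1^{-1}.
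\]
These are diffeomorphisms of $\Rd$ whose Jacobian matrices and their inverses have entries in $C_b^\infty$. Near $\mathcal K$ we have $|\Phi_2(z,p)|^2=p$. Define $L$ by
\[
L(v\circ\Phi)=(\partial_t^2v-\Delta v)\circ\Phi,
\]
and let $x_0=\Phi^{-1}(0)$ and $J=\det\Phi_2'$. The operator $L$ is admissible.

Let $\chi_+^s$ be the analytic continuation in $s$ of $p_+^s/\Gamma(s+1)$, with Euler's Gamma function. Then $\chi_+^s\star\chi_+^{s'}=\chi_+^{s+s'+1}$ and $\chi_+^{-1}=\delta_0$. At time $r>0$, the fundamental solution of $\partial_t^2-\Delta$ is $c_d\chi_+^{-\beta-1}(r^2-|X|^2)$ with $c_d>0$ \cite[Section 6.2]{H}. Pair it with $(\sigma\e^{-\ii\xi\cdot y})\circ\Phi^{-1}$ and substitute $X=\Phi_2(z,p)$. This gives
\[
\caF\big(\sigma\Lambda(T,T-r,x_0)\big)(\xi)=c_dG_\xi(r^2),\qquad G_\xi=\chi_+^{-\beta-1}\star g_\xi.
\]
Conversely $g_\xi=\chi_+^{\beta-1}\star G_\xi$, and both factors are supported in $[0,\infty)$. Hence, on $(-\infty,T^2)$,
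\[
g_\xi=(\vartheta\chi_+^{\beta-1})\star(1_{(0,T^2)}G_\xi),
\]
where $\vartheta\in C_0^\infty$ equals $1$ near $[0,T^2]$. The Fourier transform of $\vartheta\chi_+^{\beta-1}$ is $O(\jp\cdot^{-\beta})$, and $g_\xi$ is supported in a fixed compact subset of $I$. Therefore
\[
\|g_\xi\|_{H^\beta}^2\leq C\int_0^{T^2}|G_\xi(p)|^2dp\leq C\int_0^T|G_\xi(r^2)|^2dr.
\]
Integration with respect to $\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). The term $I_0$ is bounded by the energy estimate and Sobolev's embedding. By \eqref{eq:mult} and Proposition \ref{prop:key}, applied to $\mu$ and to $\delta_0$,
\[
\|\sigma(s)\Lambda(t,s,x)\|_\mu\leq C\|\sigma(s)\|_{\caW_m},\qquad|\langle\Lambda(t,s,x),\gamma(s)\rangle|\leq C\|\gamma(s)\|_{\caW_m}.
\]
This proves \eqref{eq:var} and \eqref{eq:moment}, so (b) holds. Clearly (b) implies (c).

Suppose that (a) fails. After permuting the coordinates and using the Arzel\`a--Ascoli theorem, we find surface densities $\rho_j=\rho_{\phi_j,a_j}$, $j\geq1$, with $a_j$ real, $\caE(\rho_j)\to\infty$, and $(\phi_j,a_j)\to(\phi_0,a_0)$ in $C_0^\infty$. We place all these surfaces among the wave fronts of one operator.

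Fix real functions $\chi_j\in C_0^\infty(I)$, $j\geq0$. For $j\geq1$ we require that their supports are disjoint and contained in $\{\chi_0=1\}$, and that $\chi_j=1$ on an open interval $I_j$. Fix $\psi_j\in C_0^\infty(I_j)$ with integral $1$. By Peetre's inequality, $\|\e^{\ii\xi_dp}\psi_j\|_{H^{-\beta}}\leq C_j\jp{\xi_d}^{-\beta}$. Keep these choices and pass to a subsequence of the $\rho_j$ such that
\[
\caE(\rho_j)\geq j(1+C_j^2),\qquad\|(\phi_j-\phi_0)\otimes\chi_j\|_{C^j}+\|(a_j-a_0)\otimes\chi_j\|_{C^j}\leq2^{-j-1}.
\]
Then Lemma \ref{lem:lens} applies to
\begin{align*}
\phi(z,p)&=p+\phi_0(z)+\sum_{j\geq1}\chi_j(p)(\phi_j-\phi_0)(z),\\
a(z,p)&=\chi_0(p)a_0(z)+\sum_{j\geq1}\chi_j(p)(a_j-a_0)(z).
\end{align*}
For $p\in I_j$ we have $g_\xi(p)=\e^{-\ii\xi_dp}\widehat\rho_j(\xi)$. Testing against $\e^{\ii\xi_dp}\psi_j$ gives $\jp{\xi_d}^\beta|\widehat\rho_j(\xi)|\leq C_j\|g_\xi\|_{H^\beta}$. By \eqref{eq:nonstat} and the lemma,
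\[
j(1+C_j^2)\leq\caE(\rho_j)\leq C\big(1+C_j^2V_\sigma(T,x_0)\big)\quad\text{for all }j.
\]
Hence $V_\sigma(T,x_0)=\infty$.

It remains to remove $\sigma$. Let $b=b_0+\sigma$ with a constant $b_0>\sup|\sigma|$, and let $L'v=b^{-1}L(bv)$. This operator is admissible and time-independent. Its fundamental solution $\Lambda'$ satisfies
\[
\sigma\Lambda(T,s,x_0)=b(x_0)\Lambda'(T,s,x_0)-b_0\Lambda(T,s,x_0).
\]
So $V_1(T,x_0)=\infty$ for $L$ or for $L'$, and (c) fails.

For the last assertion, apply Lemma \ref{lem:lens} with $\phi=p$ and $a=a_0(z)\chi_0(p)\cos\lambda p$. Here we choose $a_0$ so that $\widehat a_0(\xi')\neq0$ on a set of positive $\mu$-measure. The corresponding $\sigma_\lambda$ is a fixed test function times $\cos\lambda y_d$, so $\|\sigma_\lambda\|_{\caW_{m'}}=O(\lambda^{m'})$. On the other hand $g_\xi(p)=\widehat a_0(\xi')\e^{-\ii\xi_dp}\chi_0(p)\cos\lambda p$. Since $m=\beta$, Fatou's lemma gives $\liminf_{\lambda\to\infty}\lambda^{-2m}V_{\sigma_\lambda}(T,x_0)>0$.
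\end{proof}

\subsection{Global random-field solutions - the case of an isotropic noise}\label{sec:iso}
The next theorem covers, among others, the Riesz and Bessel kernels.

\begin{theorem}\label{thm:iso}
If $\mu\leq\mu_0$ for a rotation-invariant measure $\mu_0$ that satisfies \eqref{eq:dalang}, then \TT\ holds. Conversely, let $\mu$ be any spectral measure. If $Lu=\dot F$ has a random-field solution with bounded second moments for a single admissible $L$, then $\mu$ satisfies \eqref{eq:dalang}.

In particular, for isotropic noise and any given admissible $L$, the conclusion of Theorem \ref{thm:main}(b) holds if and only if \eqref{eq:dalang} does.
\end{theorem}
\begin{proof}
The first assertion follows at once from the estimate
\begin{equation}\label{eq:avg}
\int_{\Sph^n}|\widehat\rho(r\omega)|^2d\omega\leq C\jp r^{-n},
\end{equation}
uniformly on bounded families. Average decay of this kind is classical \cite{V,BHI}. We check the uniformity, for $r\geq1$.

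By a partition of unity, we may suppose that $\supp a$ has small diameter. Write $\int_{\Sph^n}\e^{-\ii\omega\cdot X}d\omega=K(|X|)$. The function $K$ is bounded, and $K(s)=\sum_\pm\e^{\pm\ii s}q_\pm(s)$ for $s\geq1$, where $q_\pm$ are symbols. With $Y(z)=(z,\phi(z))$, the left-hand side of \eqref{eq:avg} equals
\[
\int_{\R^n}a(z)\int_{\Sph^{n-1}}\int_0^\infty K\big(r|Y(z+v\theta)-Y(z)|\big)\overline{a(z+v\theta)}\,v^{n-1}dv\,d\theta\,dz.
\]
The quotient $|Y(z+v\theta)-Y(z)|/v$ is smooth for $v\geq0$ and is at least $1$. For small $v$ we may thus use $s=r|Y(z+v\theta)-Y(z)|$ as a variable. The inner integral becomes $r^{-n}\int_0^\infty K(s)b(s/r)s^{n-1}ds$, where $b$ is smooth on $[0,\infty)$ with uniformly bounded support and derivatives. Repeated integration by parts on $s\geq1$ shows that the last integral is bounded. This proves \eqref{eq:avg}.

For the converse, fix $s\leq T/2$ and $\xi\in\Rd$. The function $v(t,x)=\caF\Lambda(t,s,x)(\xi)$ solves $Lv=0$ with $v(s)=0$ and $\partial_tv(s)=\e^{-\ii x\cdot\xi}$. The transpose $L^t$ is admissible. Let $L^tw=0$, $w(s)=\zeta\e^{\ii x\cdot\xi}$ and $\partial_tw(s)=0$, where $\zeta\in C_0^\infty$ has integral $1$. Then $w(t)$ is supported in a fixed ball $\mathcal B$, and $\|w(t)\|_{L^2}+\|\partial_tw(t)\|_{L^2}\leq C\jp\xi$. Let $\chi(t)$ be smooth, equal to $1$ on $[0,T/2]$ and zero near $T$. Integrating $\chi wLv=0$ by parts, we get
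\[
1=\int_s^T\!\!\int_{\mathcal B}v\,(\chi''w+2\chi'\partial_tw)\,dx\,dt\leq C\jp\xi\,\|v\|_{L^2([s,T]\times\mathcal B)}.
\]
Divide by $\jp\xi$, square, and integrate with respect to $ds\,\mu(d\xi)$. The result is
\[
\int_\Rd\jp\xi^{-2}\mu(d\xi)\leq C\int_0^T\!\!\int_{\mathcal B}V_1(t,x)\,dx\,dt<\infty.\qedhere
\]
\end{proof}

\subsection{Global random-field solutions - the case of an anisotropic noise}\label{sec:aniso}
For $\omega\in\Sph^n$ and $\lambda\geq1$ put
\[
\mathcal T_\omega=\{\xi:\dist(\xi,\R\omega)\leq1\},\qquad\Theta(\lambda)=\sup_{\omega\in\Sph^n}\mu\{\xi\in\mathcal T_\omega:\lambda\leq|\xi|<2\lambda\}.
\]

\begin{theorem}\label{thm:tubes}
\begin{enumerate}
\item[(i)] If \TT\ holds, then
\begin{equation}\label{eq:tube}
\sup_{\omega\in\Sph^n}\int_{\mathcal T_\omega}\jp\xi^{d-3}\mu(d\xi)<\infty.
\end{equation}
In particular $\Theta(\lambda)=O(\lambda^{3-d})$.
\item[(ii)] If $\Theta(\lambda)=O(\lambda^{3-d-\varepsilon})$ for some $\varepsilon>0$, then \TT\ holds.
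\item[(iii)] Let $d\geq3$, and let $h:[1,\infty)\to(0,\infty)$ be nonincreasing and not $O(\lambda^{-\varepsilon})$ for any $\varepsilon>0$. Then \TT\ fails for some spectral measure that satisfies \eqref{eq:dalang} and $\Theta(\lambda)=O(\lambda^{3-d}h(\lambda))$. If $d=2$, then \TT\ fails for some spectral measure that satisfies \eqref{eq:dalang} and $\Theta(\lambda)=O(\lambda(\log\lambda)^{-l})$ for every $l$.
\end{enumerate}
\end{theorem}

By (iii), conditions \eqref{eq:dalang} and \eqref{eq:tube} together do not imply \TT\ in any dimension. So it is not enough to test the noise on hyperplanes.

Tube conditions are familiar from the Mizohata--Takeuchi problem, where the surface is fixed and the density is only in $L^2$. In that setting a fixed power is lost \cite{CGKOZZ}. For smooth densities we avoid such a loss by means of the following bound for a dyadic version of Randol's maximal function \cite{R}. The idea of counting changes of monotonicity by o-minimality comes from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}.

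\begin{lemma}\label{lem:max}
Let $\phi,a$ be real polynomials on $\R^n$ of degree at most $k$, let $Q$ be a cube, and let $J(r,v)=\int_Q\e^{-\ii r(v\cdot z+\phi(z))}a(z)dz$. For all $\lambda>0$,
\[
\int_{\R^n}\sup_{\lambda\leq|r|\leq2\lambda}|J(r,v)|^2dv\leq C_{n,k}\,\lambda^{-n}\|a\|_{L^2(Q)}^2.
\]
\end{lemma}
\begin{proof}
Let $G(s)$ be the integral of $a$ over $\{z\in Q:v\cdot z+\phi(z)\leq s\}$. Let $H$ be the $n$-th forward difference of $G$ with step $1/\lambda$. Then $H$ is right-continuous, compactly supported and of bounded variation, and
\begin{equation}\label{eq:dH}
\ii r\widehat H(r)=\widehat{dH}(r)=(\e^{\ii r/\lambda}-1)^nJ(r,v).
\end{equation}

We use two known results. In a semialgebraic family of bounded sets, the volume is a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}. Such functions are definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. Now $G(s)$ is the difference of the volumes under the graphs of the positive and negative parts of $a$. So $H$ is definable as a function of $s$, $v$, $\lambda$, $Q$ and the coefficients of $\phi$ and $a$. By the monotonicity theorem for definable families, $\R$ splits into at most $C_{n,k}$ points and intervals on which $H$ is monotone. Hence the total variation of $H$ is at most $C_{n,k}\sup|H|\leq C_{n,k}\|\widehat H\|_{L^1}$.

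For $\lambda\leq|r|\leq2\lambda$ we have $|\e^{\ii r/\lambda}-1|\geq1/2$. Using \eqref{eq:dH} twice, we obtain
\[
\sup_{\lambda\leq|r|\leq2\lambda}|J(r,v)|\leq C_{n,k}\int_\R\min\{1,|r|/\lambda\}^n|J(r,v)|\frac{dr}{|r|}.
\]
By Plancherel's theorem, $\|J(r,\cdot)\|_{L^2}=(2\pi/|r|)^{n/2}\|a\|_{L^2(Q)}$. Minkowski's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
(i) We may suppose that $\omega_d$ is a coordinate of $\omega$ of largest modulus. Put $v=\omega'/\omega_d$, so that $|\xi'-\xi_dv|\leq\sqrt d$ on $\mathcal T_\omega$. Fix $a\geq0$ with integral $1$ and support in $|z|\leq d^{-1/2}$. Let $\phi$ be $-v\cdot z$ times a fixed cut-off function equal to $1$ on $\supp a$. These densities form a bounded family, and $|\widehat\rho(\xi)|=|\widehat a(\xi'-\xi_dv)|\geq\cos1$ on $\mathcal T_\omega$.

\smallskip
(ii) Fix a bounded family, with real $a$, and let $\Sigma=\{\lambda\leq|\xi|<2\lambda\}$. By summation over dyadic $\lambda$, it suffices to prove for every $\delta>0$ that
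\begin{equation}\label{eq:shell}
\int_\Sigma|\widehat\rho|^2d\mu\leq C_\delta\lambda^{2n\delta}\Theta(\lambda).
\end{equation}
The shell is covered by $O(\lambda^n)$ tubes, so $\mu(\Sigma)\leq C\lambda^n\Theta(\lambda)$. Errors of size $O(\lambda^{-n})$ in $\widehat\rho$ are therefore harmless. By \eqref{eq:nonstat} we may restrict the integral to $\Sigma'=\Sigma\cap\{|\xi_d|\geq c\lambda\}$.

Cover $\supp a$ by $O(\lambda^{n\delta})$ disjoint cubes $Q$ of side $\lambda^{-\delta}$. On each cube replace $\phi$ and $a$ by their Taylor polynomials $\phi_Q,a_Q$ of degree $k$, where $\delta(k+1)\geq n+1$. On $\Sigma$ this gives $\widehat\rho=\sum_QJ_Q+O(\lambda^{-n})$, with
\[
J_Q(\xi)=\int_Q\e^{-\ii(\xi'\cdot z+\xi_d\phi_Q(z))}a_Q(z)dz.
\]
Apply Lemma \ref{lem:max} to the amplitudes $z^\alpha a_Q$ and to a bounded number of dyadic ranges. It shows that
\[
J_Q^*(v)=\sum_{|\alpha|\leq n}\ \sup_{c\lambda\leq|r|\leq2\lambda}\big|(\partial_{\xi'}^\alpha J_Q)(rv,r)\big|^2
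\]
has integral $O(\lambda^{-n})$ over $\R^n$. For $\xi\in\Sigma'$, Sobolev's inequality on the unit ball around $\xi'$ gives
\[
|J_Q(\xi)|^2\leq C\lambda^n\int_{\{v:\,|\xi'-\xi_dv|\leq1\}}J_Q^*(v)\,dv.
\]
For fixed $v$, the set $\{\xi:|\xi'-\xi_dv|\leq1\}$ lies in one tube. By Fubini's theorem, $\int_{\Sigma'}|J_Q|^2d\mu\leq C\Theta(\lambda)$. The triangle inequality now yields \eqref{eq:shell}.

\smallskip
(iii) We first build one block. Let $N$ be large, $0<\varepsilon\leq1/N$ and $R\geq N/\varepsilon$. The closed subgroup
\[
\mathcal G=\{\xi\in\R e_1+\R e_d:\ \xi_1/N+\varepsilon\xi_d\in2\pi\Z\}
\]
is a union of parallel lines. Give it the Haar measure which is $d\xi_d$ on each line. Let $\mu_*$ be this measure multiplied by $(1-|\xi_1|/N)_+(1-|\xi_d|/R)_+$. Both factors have nonnegative Fourier transforms, the first by Poisson's formula. So $\mu_*$ is a spectral measure.

It is carried by segments of slope $d\xi_1/d\xi_d=-N\varepsilon$, which lie over the disjoint intervals $|\varepsilon\xi_d-2\pi k|\leq1$, $k\in\Z$. On its support $|\xi_1|\leq|\xi_d|\leq R$. It follows that $\mu_*\{|\xi|\leq\lambda\}\leq2\lambda$ for all $\lambda$, and $\mu_*\{|\xi|\leq\lambda\}\geq c\lambda$ for $\lambda\leq R$. Therefore
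\begin{equation}\label{eq:mass}
\int\jp\xi^{d-3}d\mu_*\geq cR^{d-2}\quad(d\geq3),\qquad\int\jp\xi^{-1}d\mu_*\geq c\log R\quad(d=2).
\end{equation}

Let $\lambda\geq100/\varepsilon$, and suppose that $\mathcal T_\omega$ meets $\supp\mu_*$ at a point with $|\xi|\geq\lambda$. Then $v=\omega_1/\omega_d$ satisfies $|v|\leq4N/\lambda\leq N\varepsilon/25$, and $|\xi_1-v\xi_d|\leq2$ on $\mathcal T_\omega$. So the tube meets each segment in a set of mass at most $8/(N\varepsilon)$. Only $O(\lambda\varepsilon)$ segments meet $\{|\xi|<2\lambda\}$. Hence the function $\Theta_*$ associated with $\mu_*$ satisfies
\begin{equation}\label{eq:theta}
\Theta_*(\lambda)\leq\begin{cases}4\lambda&\text{for all }\lambda,\\ C\lambda/N&\text{for }\lambda\geq100/\varepsilon,\\ 0&\text{for }\lambda>2R.\end{cases}
\end{equation}

A single staircase nevertheless responds to the whole of $\mu_*$. Let $g\in C^\infty(\R)$ be real, with $g=0$ on $[0,9/10]$ and $g(s+1)=g(s)+1$. Fix real $a,\chi\in C_0^\infty(\R^n)$ with $\int a=1$ and $\chi=1$ on $\supp a$. Put $\phi(z)=\varepsilon\chi(z)g(Nz_1)$. For $\xi\in\supp\mu_*$ the function
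\[
s\mapsto\exp\big(-\ii(\xi_1s/N+\varepsilon\xi_dg(s))\big)
\]
has period $1$, because $\xi\in\mathcal G$. Since $|\xi_1|\leq N$, the real part of its mean is at least $\frac9{10}\cos1-\frac1{10}>0.38$. One integration by parts shows that $\widehat\rho_{\phi,a}(\xi)$ differs from this mean by $O(1/N)$. For large $N$ we conclude that
\begin{equation}\label{eq:stair}
|\widehat\rho_{\phi,a}|\geq1/3\quad\text{on }\supp\mu_*.
\end{equation}

Now let $\mu=\sum_{j\geq1}c_j\mu_j$, where $\mu_j$ is the block with parameters $N_j$, $\varepsilon_j=N_j^{-j}$ and $R_j$. The staircases satisfy $\|\phi_j\|_{C^l}\leq C_lN_j^{l-j}$ for $l\geq1$, so the densities $\rho_j=\rho_{\phi_j,a}$ form a bounded family. We choose
\[
R_j=N_j^{j+1},\ \ c_j=jR_j^{2-d}\quad(d\geq3),\qquad\log R_j=N_j^{1/j},\ \ c_j=\frac j{\log R_j}\quad(d=2),
\]
with $N_j$ so large that $R_j\geq N_j/\varepsilon_j$ and $c_j\leq2^{-j}$. Then $\mu\{|\xi|\leq\lambda\}\leq2\lambda$, so $\mu$ is a spectral measure that satisfies \eqref{eq:dalang}. By \eqref{eq:mass} and \eqref{eq:stair}, $\caE(\rho_j)\geq cj$. Hence \TT\ fails. It remains to bound $\Theta\leq\sum_jc_j\Theta_j$.

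If $d\geq3$, the hypothesis on $h$ allows us to require also that $N_jh(2N_j^{j+1})\geq j2^j$. For $\lambda\leq2R_j$, \eqref{eq:theta} gives $\Theta_j(\lambda)\leq CR_j/N_j$, and thus
\[
\lambda^{d-3}c_j\Theta_j(\lambda)\leq Cj/N_j\leq C2^{-j}h(\lambda).
\]
For larger $\lambda$ the left-hand side vanishes. Summation over $j$ gives the claim.

If $d=2$, take $N_j$ so large that
\[
c_j\leq2^{-j}\big(\log(100/\varepsilon_j)\big)^{-j}\qquad\text{and}\qquad c_j/N_j\leq2^{-j}(\log2R_j)^{-j}.
\]
By \eqref{eq:theta}, $c_j\Theta_j(\lambda)\leq C2^{-j}\lambda(\log\lambda)^{-j}$ for $\lambda\geq3$. The finitely many terms with $j<l$ vanish for large $\lambda$. So $\Theta(\lambda)=O(\lambda(\log\lambda)^{-l})$ for every $l$.
\end{proof}

\begin{example}[The sharp moment condition]
If $\int\jp\xi^{d-3}\mu(d\xi)<\infty$, then \TT\ holds trivially. The exponent cannot be lowered. Indeed, the spectral measure $\delta_0(d\xi')\otimes\jp{\xi_d}^{2-d}d\xi_d$ integrates $\jp\xi^s$ for every $s<d-3$, but it violates \eqref{eq:tube}. Thus, among moment conditions, the exponent $-2$ of \eqref{eq:dalang} must be replaced by exactly $d-3$. In particular, the theorem of \cite{AS} does not hold with $\bar T=T$ in any dimension $d\geq2$, even for $\sigma=1$ and time-independent coefficients.
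\end{example}

\begin{example}[Fractional noise]
Let $\mu(d\xi)=\prod_{j=1}^d|\xi_j|^{1-2H_j}d\xi$ with $1/2\leq H_j<1$. Condition \eqref{eq:dalang} means that $\sum_jH_j>d-1$. The integral in \eqref{eq:tube} with $\omega=e_j$ is finite only if $H_j>(d-1)/2$. Hence \TT\ always fails for $d\geq3$. For $d=2$ we have $\Theta(\lambda)\leq C\lambda^{2-2\min\{H_1,H_2\}}$. So in the plane all admissible equations have global random-field solutions if and only if $H_1>1/2$ and $H_2>1/2$.
\end{example}

\end{document}
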